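# Wireless Information and Power Transfer: The Limits of Antenna Switching in MIMO Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-antenna receiver can draw data and energy from one radio signal by splitting the power at each antenna or, more cheaply, by switching each antenna to either the decoder or the harvester. With several data streams, optimal switching maximizes a log-determinant over exponentially many antenna subsets. We determine the asymptotic value of this problem in i.i.d. Rayleigh fading, together with that of the classical antenna selection problem.

Let there be $N$ streams and $M$ antennas, and let the decoder take the average power of $L$ antennas, with $L$ proportional to $N$. If $M$ is proportional to $N$, the best subset gains $\sqrt N$ times the ground-state energy of an explicit spin glass over a fixed subset. If $M/N\to\infty$ and $\log M=o(N)$, the gain is asymptotic to $\sqrt{2LV\log(M/L)}$, with $V$ in closed form. In the latter regime we give a polynomial-time algorithm, find its exact and strictly smaller gain, and prove that no stable rule does better. Finally, when a fixed fraction of the power is harvested, the rate loss of switching relative to power splitting vanishes for $M\gg N^2$ and diverges for $N\ll M\ll N^2$.

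## I. Introduction

A radio signal can power a device while delivering data to it. The first studies of this possibility [1], [2] let the receiver use the whole signal for both purposes. Since harvesting circuits do not decode, Zhang and Ho [3] divided the signal between two circuits, and Liu, Zhang and Chua [4] found the best way to adapt this division to fading, called dynamic power splitting (DPS). Later work is surveyed in [5].

For receivers with several antennas, [4] also examined *antenna switching*, which needs no splitters. Its single-stream simulations support two conclusions: switching approaches DPS as the array grows, and a polynomial-time algorithm approaches exhaustive search. Further switching and splitting algorithms appear in [6], [7].

This paper asks what becomes of these conclusions in a multiple-input multiple-output (MIMO) link. The obstacle is the one met in MIMO antenna selection, where the best $L$ of $M$ antennas are sought. For that problem there are capacity bounds [8], greedy algorithms [9], [10], and large-array analyses that mainly fix the number of streams or rank antennas by their gains [11]–[13]. Gaussian approximation gives the gain from choosing among independent channels [14]. Central limit theorems cover one subset [15] or finitely many overlapping subsets [16], but do not control exponentially many. To our knowledge, the leading constant of the optimal gain has not been found for a growing number of streams, with or without an energy constraint.

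The main step is to replace the rates of all subsets at once by an explicit Gaussian process. We use the interpolation method of [17], [18]. It succeeds here because the quantities it requires concentrate at exponential speed $N^2$, whereas there are only $e^{o(N^2)}$ relevant subsets. The results are the following.

- We obtain the optimal gain of antenna switching and of antenna selection, including its constant (Theorem 4.1).
- Switching loses a positive rate per stream relative to DPS when $L$ is proportional to $N$. At a fixed harvested fraction, the array size at which the loss disappears has order $N^2$ (Theorem 4.2).
- We give a greedy algorithm with a varying regularizer and compute its gain (Theorem 5.1). For $M/N\to\infty$, this gain is strictly below the optimum and bounds the gain of every stable rule (Theorem 5.2).

Section II gives the model, and Section III formulates the trade-off. Section IV treats optimal switching. Section V treats low-complexity switching, and Section VI concludes. Proofs are in the Appendix.

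## II. System Model

The transmitter has no channel knowledge and sends $N$ independent Gaussian streams of equal power. Antenna $m\in\{1,\dots,M\}$ receives $\sqrt P\,h_m^Hx$, where $x\sim\mathcal{CN}(0,I_N)$ and the vectors $h_m\sim\mathcal{CN}(0,I_N/N)$ are independent. The receiver knows the fading state $H=(h_1,\dots,h_M)$.

Antenna $m$ passes a fraction $\alpha_m\in[0,1]$ of its power to a decoding chain with noise power $\sigma^2$, and the remainder to the harvester. As in [4], we neglect antenna noise and take the conversion efficiency to be one. Put $s=P/\sigma^2$ and

$$
W_\alpha=\sum_m\alpha_mh_mh_m^H,\qquad r(\alpha)=\log\det(I+sW_\alpha),\qquad e(\alpha)=\operatorname{tr}W_\alpha .
$$

In state $H$ the rate is $r(\alpha)$ nats, and the harvested power is $P(\sum_m\|h_m\|^2-e(\alpha))$.

DPS allows any $\alpha\in[0,1]^M$. Antenna switching requires $\alpha$ to be the indicator of a set $S$, in which case we write $W_S$, $r(S)$ and $e(S)$. A receiver rule may depend on $H$ and may use time sharing.

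## III. Rate and Energy Trade-off in the MIMO Fading Channel

The average received power is $PM$. An energy demand of $P(M-L)$, with $L$ an integer, is therefore the constraint $\mathbb E e\le L$. The boundaries of the two rate-energy regions are given by

$$
\begin{aligned}
\text{(P1)}:\quad&R_{\rm PS}=\sup\{\mathbb Er(\alpha):\ \mathbb Ee(\alpha)\le L\},\\
\text{(P2)}:\quad&R_{\rm AS}=\sup\{\mathbb Er(S):\ \mathbb Ee(S)\le L\}.
\end{aligned}
$$

Classical antenna selection limits the number of decoding chains instead:

$$
\text{(P3)}:\quad R_{\rm SEL}=\mathbb E\max_{|S|=L}r(S).
$$

After rescaling $s$, (P3) also describes choosing $L$ of $M$ transmit antennas, or single-antenna users, for an $N$-antenna receiver.

Unless stated otherwise, $s$ is fixed and

$$
N\to\infty,\qquad L/N\to\ell\in(0,\infty),\qquad M/N\to\beta\in(\ell,\infty],\qquad\log M=o(N).\tag{1}
$$

Let $\Lambda=N\log(2+M/N)$. Then $\Lambda=o(N^2)$, and for fixed $\kappa$ there are $e^{O(\Lambda)}$ sets of size at most $\kappa N$.

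For $x\ge0$, define $\gamma=\gamma(x)>0$, $\theta(x)$ and $c(x)=c(x;s)$ by

$$
\frac1\gamma=\frac1s+\frac{x}{1+\gamma},\qquad\theta=\frac{\gamma}{1+\gamma},\qquad c(x)=x\log(1+\gamma)+\log\frac s\gamma+\frac\gamma s-1.\tag{2}
$$

The function $c$ is the familiar rate per stream of a fixed set of $xN$ antennas [15]. Direct calculation gives

$$
c'(x)=\log(1+\gamma),\qquad \gamma'(x)<0,\qquad s\,\partial_sc=x\theta=1-\gamma/s<1.\tag{3}
$$

We study (P2) and (P3) together through the Lagrangian

$$
F(S)=r(S)-\lambda e(S).
$$

For selection, $\lambda=0$. For switching, $\lambda=\log(1+\gamma(L/N))$. Statements about sets of a fixed size use only the limit of $\lambda$, so they remain valid if the size is changed by $o(N)$ with $\lambda$ left unchanged.

With this limit and $\theta=\theta(\ell)$, define

$$
\xi(q)=-\log(1-\theta^2q)+(\lambda^2-2\lambda\theta)q
=(\theta-\lambda)^2q+\sum_{p\ge2}\frac{(\theta^2q)^p}{p}.\tag{4}
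$$

This function is strictly convex on $(-\infty,\theta^{-2})$, an interval containing $\ell$. For both values of $\lambda$, we have $\xi'>0$ on $[0,\ell]$.

## IV. Optimal Antenna Switching for the MIMO Fading Channel

### A. An Equivalent Gaussian Problem

For sets $S,T$, write $q=q(S,T)=|S\cap T|/N$ and $\theta_S=\theta(|S|/N)$. For $t\in[0,1]$, put

$$
K_t(S,T)=t^2(\theta_S-\lambda)(\theta_T-\lambda)q+\sum_{p\ge2}\frac{(t^2\theta_S\theta_Tq)^p}{p}.
$$

By (3), $q\theta_S\theta_T\le s/(1+s)$, so the series converges uniformly. This section needs only the case $D=1$ of the next lemma. Section V uses the general case.

**Lemma 4.1.** Fix $\kappa$ and $D$. For $1\le v\le D$, let $H^v=\sum_ju_{vj}Z^j$, where the $Z^j$ are independent copies of $H$ and the $u_v$ are real unit vectors with $t_{vw}=\langle u_v,u_w\rangle\ge0$. There is a centered Gaussian process with

$$
\mathbb E X_v(S)X_w(T)=K_{t_{vw}}(S,T).
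$$

Uniformly over the $u_v$ and over nonempty families $\mathcal T$ of tuples $(S_1,\dots,S_D)$ with $|S_v|\le\kappa N$,

$$
\mathbb E\max_{\mathcal T}\frac1D\sum_vF(S_v;H^v)
=\mathbb E\max_{\mathcal T}\frac1D\sum_v\Big[Nc\Big(\frac{|S_v|}N\Big)-\lambda|S_v|+X_v(S_v)\Big]+O\Big(\frac{\Lambda^{3/4}}{\sqrt N}\Big).
$$

In particular, the error is $o(\sqrt\Lambda)$.

*Proof:* See Appendices A and B.

For $D=1$ and $|S|=|T|=L$, the covariance is $\xi(q(S,T))+o(1)$. This is the covariance of a mixed $p$-spin glass. Write

$$
\mathcal G=\mathbb E\max_{|S|=L}X(S).
$$

**Proposition 4.1.**

1. If $\beta=\infty$, then $\mathcal G\sim\sqrt{2L\,\xi(\ell)\log(M/L)}$.

2. If $\beta<\infty$, then $\mathcal G/\sqrt N$ converges to a constant $\Omega=\Omega(\beta,\ell,\xi)$. Let $\phi$ be the standard normal density and $z$ its upper $\ell/\beta$ quantile. Then
$$
\beta\phi(z)\sqrt{\xi(\ell)/\ell}\le\Omega\le\beta\phi(z)\sqrt{\xi'(\ell)}.
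$$

3. Suppose that $\beta<\infty$ and that $q_0=\ell-\beta/4$ satisfies $\xi'(q_0)\ge0$. This always holds for selection, and it holds for switching when $\ell\ge\beta/4$. Set
$$
\zeta(u)=\beta^{-1}\big[\xi(q_0+\beta u/4)-\xi(q_0)-\xi'(q_0)\beta u/4\big].
$$
Then, with $g$ standard normal,
$$
\Omega=\beta\inf_{\mu,\nu}\Big\{\mathbb E\Phi_\nu\big(0,\mu+\tfrac12\sqrt{\xi'(q_0)}\,g\big)-\mu\Big(\frac{2\ell}\beta-1\Big)-\frac12\int_0^1u\,\zeta''(u)\nu(u)\,du\Big\}.\tag{5}
$$
Here $\mu\in\mathbb R$, the function $\nu$ is nonnegative, nondecreasing and integrable on $[0,1)$, and $\Phi_\nu$ solves
$$
\partial_u\Phi+\tfrac12\zeta''(u)\big(\partial_y^2\Phi+\nu(u)(\partial_y\Phi)^2\big)=0,\qquad\Phi(1,y)=|y|.
$$

*Proof:* See Appendix C.

### B. The Optimal Rate

**Theorem 4.1.** Under (1), each of $R_{\rm AS}$ and $R_{\rm SEL}$ equals

$$
Nc(L/N)+(1+o(1))\times
\begin{cases}
\Omega\sqrt N,&\beta<\infty,\\[2pt]
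\sqrt{2L\,\xi(\ell)\log(M/L)},&\beta=\infty.
\end{cases}\tag{6}
$$

In the definition of $\xi$, take $\lambda=\log(1+\gamma(\ell))$ for $R_{\rm AS}$ and $\lambda=0$ for $R_{\rm SEL}$.

*Proof:* See Appendix D.

A fixed set of $L$ antennas attains the first term of (6), up to $O(1)$. The second term is thus the whole benefit of adapting the switches to the fading.

For selection from a large array, this benefit is

$$
\sqrt{2L\,\log\frac ML\,\log\frac1{1-\ell\theta^2}}.
$$

To leading order, the $\binom ML$ overlapping subsets are then worth as much as the same number of independent channels. For finite $\beta$, the overlaps enter through the whole function $\xi$.

### C. Comparison With Power Splitting

**Theorem 4.2.**

1. Under (1),
$$
\frac{R_{\rm PS}-R_{\rm AS}}N\longrightarrow c(\beta;s\ell/\beta)-c(\ell;s)>0,
$$
where the first term means $\log(1+s\ell)$ if $\beta=\infty$.

2. Instead of (1), let $L/M\to\rho\in(0,1)$ and $M/N\to\infty$, with $N$ fixed or growing. Then
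$$
R_{\rm PS}-R_{\rm AS}\le(1+o(1))\frac{N^2}{2L}.
$$
If also $M=o(N^2)$, then
$$
R_{\rm PS}-R_{\rm AS}\ge(1-\rho-o(1))\frac{N^2}{2L}.
$$

*Proof:* See Appendix E.

For $N=1$, part 2 gives the Rayleigh-fading version of the convergence observed in [4]. With many streams, a large number of antennas per stream is not enough. The loss diverges throughout $N\ll M\ll N^2$, even with exhaustive search.

## V. Extension and Application: Low-Complexity Antenna Switching

### A. A Look-Ahead Greedy Algorithm

The greedy algorithms of [9], [10] maximize the rate of the current set. The algorithm in Table I also accounts for the antennas still to be chosen, by adding a multiple of the identity that shrinks at each step. A moving shift of this kind is reminiscent of the barrier method of [19].

**Table I. Look-ahead greedy switching**

> 1. Form $L$ disjoint groups of $n=\lfloor M/L\rfloor$ antennas. Set $S_0=\emptyset$ and $\gamma=\gamma(L/N)$.
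> 2. For $i=0,\dots,L-1$, compute
> $$\eta_i=\frac1s+\frac{L-i}{N(1+\gamma)},\qquad B_i=\frac{(\eta_iI+W_{S_i})^{-1}}{1+\gamma}-\lambda I.$$
> Obtain $S_{i+1}$ by adding the antenna of group $i+1$ with the largest $h_m^HB_ih_m$.
> 3. Connect $S_L$ to the decoder and all other antennas to the harvester.

The algorithm uses $O(MN^2+N^4)$ operations. Let $a_n$ be the expected maximum of $n$ independent standard normal variables, so that $a_n\sim\sqrt{2\log n}$.

**Theorem 5.1.** Under (1),

$$
\mathbb EF(S_L)=Nc(L/N)-\lambda L+a_n\sqrt N\int_0^\ell\sqrt{\xi'(q)}\,dq+o(\sqrt\Lambda).\tag{7}
$$

Consequently, the rate $Nc(L/N)+a_n\sqrt N\int_0^\ell\sqrt{\xi'}+o(\sqrt\Lambda)$ is attained in (P3) by the algorithm. It is attained in (P2) by time sharing between two runs with set sizes $L\pm O(\sqrt\Lambda)$.

*Proof:* See Appendix F.

### B. Performance Upper Bound for Stable Rules

Let $\beta=\infty$. In units of $\sqrt{2N\log(M/L)}$, the gains of the algorithm and of exhaustive search are the two sides of

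$$
\int_0^\ell\sqrt{\xi'(q)}\,dq<\sqrt{\ell\,\xi(\ell)}.\tag{8}
$$

This is the Cauchy–Schwarz inequality, which is strict because $\xi'$ is not constant. Gaps of this type are known for the continuous random energy model [20] and for large submatrices of Gaussian matrices [21].

Call $H'$ *$t$-correlated* with $H$ if $H'=tH+\sqrt{1-t^2}\,Z$ for an independent copy $Z$ of $H$. Call a sequence of deterministic rules $\mathcal A$, with $|\mathcal A(H)|=L$, *stable* if

$$
\sup_{0\le t\le1}\operatorname{Var}\,q\big(\mathcal A(H),\mathcal A(H')\big)\to0 .
$$

This is a form of the overlap concentration property of Huang and Sellke [22], whose branching argument we adapt.

**Theorem 5.2.** Under (1) with $\beta=\infty$, every stable rule satisfies

$$
\mathbb EF(\mathcal A(H))\le Nc(L/N)-\lambda L+(1+o(1))\sqrt{2N\log(M/L)}\int_0^\ell\sqrt{\xi'(q)}\,dq .
$$

A stable polynomial-time rule attains this bound when $M/L\to\infty$ sufficiently slowly.

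*Proof:* See Appendix G.

The theorem concerns stable rules only. It is not a lower bound on the running time of arbitrary algorithms.

### C. Numerical Results

Table II evaluates the limiting formulas for $\ell=1$ and $\beta=\infty$. The entries are not simulation results. Rates are in nats per stream, and gains are in units of $\sqrt{2N\log(M/L)}$ nats.

**Table II. Limiting rates and gains**

| $s$ | DPS rate | Switching rate | Switching gain: optimal / Table I | Selection gain: optimal / Table I |
|---|---|---|---|---|
| 0 dB | 0.693 | 0.580 | 0.147 / 0.145 | 0.397 / 0.397 |
| 10 dB | 2.398 | 1.888 | 0.750 / 0.742 | 0.872 / 0.867 |
| 20 dB | 4.615 | 3.800 | 1.728 / 1.711 | 1.307 / 1.269 |
| 30 dB | 6.909 | 5.971 | 2.847 / 2.820 | 1.671 / 1.553 |

At these points the algorithm obtains over 98% of the optimal switching gain. For selection, the gap in (8) becomes large as $s\to\infty$: the left side tends to $2$, while the right side grows like $\sqrt{\frac12\log s}$.

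## VI. Conclusion

We have determined the asymptotic gain of optimal antenna switching and selection with many streams, the gain of a polynomial-time algorithm, and a matching bound for stable rules. We have also shown that $N^2$ is the array size at which switches can replace power splitters.

The analysis assumes i.i.d. Rayleigh fading and equal-power streams. It does not cover transmitter channel knowledge or the exact loss when $M$ is proportional to $N^2$. When $\xi'(q_0)<0$, the constant $\Omega$ is characterized as a limit with explicit bounds, but (5) has not been established. Whether an efficient rule that is not stable can beat (7) for $\beta=\infty$ is open.

## Appendix

Constants $C$ and implied constants may depend on fixed parameters, but not on $N$, $t$ or the sets involved.

### A. Resolvent Estimates

Let $\eta$ lie in a compact subset of $(0,\infty)$, and set $G_S=(\eta I+W_S)^{-1}$. In this subsection, $\gamma_S=\gamma(|S|/N)$, $\theta_S$ and $K_t$ are defined with $1/s$ replaced by $\eta$. Primes refer to a channel $H'$ that is $t$-correlated with $H$. Define

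$$
g_S=\frac{\operatorname{tr}G_S}N,\qquad\tau_{S,T}=\frac{\operatorname{tr}G'_SG_T}N,\qquad
\Gamma_{S,T}=\frac2N\operatorname{Re}\sum_{m\in S\cap T}h_m'^H(G'_S-\lambda I)(G_T-\lambda I)h_m .
$$

**Lemma A.1.** The maxima over $|S|,|T|\le\kappa N$ of

$$
|g_S-\gamma_S|,\qquad\Big|\tau_{S,T}-\frac{\gamma_S\gamma_T}{1-t^2\theta_S\theta_Tq}\Big|,\qquad|\Gamma_{S,T}-\partial_tK_t(S,T)|
$$

have $L^2$ norm $O(\sqrt\Lambda/N)$. Moreover, $\mathbb Er(S)=Nc(|S|/N)+O(1)$.

*Proof.* **Step 1: concentration.** Let $A$ have columns $h_m$, $m\in S$, and write $G=G_S$. Then

$$
\|G\|\le\eta^{-1},\quad\|GA\|\le\eta^{-1/2},\quad\|A^HGA\|\le1,\quad dG=-G(dA\,A^H+A\,dA^H)G .
$$

Hence $A\mapsto G$ and $A\mapsto(G-\lambda I)A$ are $O(1)$-Lipschitz in the Frobenius norm. Since $\|G\|_F=O(\sqrt N)$, both $g_S$ and $\tau_{S,T}$ are $O(N^{-1/2})$-Lipschitz in $(H,Z)$. The real coordinates of $(H,Z)$ have variance $1/(2N)$. Gaussian concentration therefore makes both variables sub-Gaussian about their means, with scale $O(1/N)$.

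Let $U$ and $U'$ have columns $(G_T-\lambda I)h_m$ and $(G_S'-\lambda I)h'_m$, for $m\in S\cap T$. Then

$$
\Gamma_{S,T}=\frac{\|U+U'\|_F^2-\|U-U'\|_F^2}{2N}.
$$

Each of the two norms has mean $O(\sqrt N)$ and sub-Gaussian scale $O(N^{-1/2})$.

A union bound over $e^{O(\Lambda)}$ pairs now shows that the maximal deviation of each of $g,\tau,\Gamma$ from its mean has $L^2$ norm $O(\sqrt\Lambda/N)$. Since $\Lambda\ge N\log2$, it remains to find the means to within $O(N^{-1/2})$.

**Step 2: the means of $g_S$ and $r(S)$.** We use three elementary facts.

- With $y_m=h_m^HG_{S\setminus m}h_m\ge0$, we have $G_Sh_m=G_{S\setminus m}h_m/(1+y_m)$ for $m\in S$.
- Deleting one antenna changes $g$ and $\tau$ by $O(1/N)$.
- If $B$ has bounded norm and is independent of $(h_m,h'_m)$, then $h_m'^HBh_m=t\operatorname{tr}B/N+O(N^{-1/2})$ in every fixed $L^p$ norm.

Taking the trace of $G_S(\eta I+W_S)=I$ gives

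$$
1=\eta g_S+\frac1N\sum_{m\in S}\frac{y_m}{1+y_m}.
$$

Each $y_m$ has mean $\bar g+O(1/N)$, where $\bar g=\mathbb Eg_S$, and variance $O(1/N)$. Taylor's formula yields

$$
1=\eta\bar g+\frac{|S|}N\frac{\bar g}{1+\bar g}+O(1/N).
$$

The main term on the right has slope at least $\eta$ in $\bar g$, and equals $1$ at $\gamma_S$. Thus $\bar g=\gamma_S+O(1/N)$.

For $\eta=1/s$, we have $r(S)-r(S\setminus m)=\log(1+y_m)$, whose mean is $\log(1+\gamma_S)+O(1/N)$. Summing over the antennas and using (3) proves the formula for $\mathbb Er(S)$.

**Step 3: the mean of $\tau$.** Write $\bar\tau=\mathbb E\tau_{S,T}$. We have

$$
g'_S=\eta\tau_{S,T}+\frac1N\sum_{m\in T}h_m^HG'_SG_Th_m .
$$

For $m\notin S$, the summand has mean $\bar\tau/(1+\gamma_T)+O(N^{-1/2})$. For $m\in S$, substitute

$$
G'_S=G'_{S\setminus m}-\frac{G'_{S\setminus m}h'_mh_m'^HG'_{S\setminus m}}{1+h_m'^HG'_{S\setminus m}h'_m}.
$$

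The summand then has mean

$$
\frac1{1+\gamma_T}\Big(\bar\tau-\frac{(t\gamma_S)(t\bar\tau)}{1+\gamma_S}\Big)+O(N^{-1/2}).
$$

Using (2) for $\gamma_T$, we obtain

$$
\gamma_S=\frac{\bar\tau}{\gamma_T}\,(1-t^2\theta_S\theta_Tq)+O(N^{-1/2}).
$$

The factor in parentheses is bounded away from zero, which gives the claimed value of $\bar\tau$.

**Step 4: the mean of $\Gamma$.** Deleting antenna $m$ from both resolvents gives

$$
\mathbb E\Gamma_{S,T}=2tq\Big[\frac{\bar\tau}{(1+\gamma_S)(1+\gamma_T)}-\lambda\theta_S-\lambda\theta_T+\lambda^2\Big]+O(N^{-1/2}).
$$

By Step 3, this is $\partial_tK_t(S,T)+O(N^{-1/2})$. ∎

We also record that

$$
\Big\|\max_{|S|\le\kappa N}\big|e(S)-|S|\big|\Big\|_2+\Big\|\max_{|S|\le\kappa N}|r(S)-\mathbb Er(S)|\Big\|_2=O(\sqrt\Lambda).\tag{9}
$$

The first term is bounded by Bernstein's inequality, because $Ne(S)$ is a sum of $N|S|$ independent unit exponentials. The second is bounded by Gaussian concentration, because $r(S)$ is $O(\sqrt N)$-Lipschitz.

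### B. Proof of Lemma 4.1

Each term of $K_{t_{vw}}(S,T)$ is a product of positive semidefinite kernels on the pairs $(v,S)$. Hence the Gaussian process exists.

Index the tuples of $\mathcal T$ by $i$. Write the average of $F$ over tuple $i$ as $\mu_i+f_i$ with $\mathbb Ef_i=0$. Let $X_i$ be the corresponding Gaussian average, taken independent of the channels, and let $K_{ij}=\mathbb EX_iX_j$.

For a Gaussian vector $z$ with independent coordinates of variance $1/(2N)$, the Gaussian covariance identity states that

$$
\operatorname{Cov}(A(z),B(z))=\frac1{2N}\int_0^1\mathbb E\langle\nabla A(z^t),\nabla B(z)\rangle\,dt .
$$

Here $z^t$ is $t$-correlated with $z$, and $A,B$ are smooth with polynomially bounded derivatives. We apply this with $z=(Z^j)_j$.

The real gradient of $F(S)$ in $h_m$ is $2(G_S-\lambda I)h_m\mathbf 1_{m\in S}$, with $\eta=1/s$. For tuples $i=(S_v)$ and $j=(T_w)$, it follows that

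$$
\Gamma_{ij}(t):=\frac{\langle\nabla f_i(z^t),\nabla f_j(z)\rangle}{2N}=\frac1{D^2}\sum_{v,w}t_{vw}\,\Gamma_{S_v,T_w}.
$$

The term $(v,w)$ is evaluated on two channels with correlation $t\,t_{vw}$. Since $K_0=0$, Lemma A.1 gives

$$
\delta:=\mathbb E\max_{i,j}\Big|\int_0^1\Gamma_{ij}(t)\,dt-K_{ij}\Big|=O(\sqrt\Lambda/N).
$$

For $b>0$, let $\Psi(x)=b^{-1}\log\sum_ie^{b(\mu_i+x_i)}$. Then $\sum_{i,j}|\partial_{ij}\Psi|\le2b$. Also, $\Psi$ exceeds $\max_i(\mu_i+x_i)$ by an amount between $0$ and $b^{-1}\log|\mathcal T|$. The covariance identity and Gaussian integration by parts give

$$
\frac d{du}\mathbb E\Psi\big(\sqrt uf+\sqrt{1-u}\,X\big)=\frac12\sum_{i,j}\mathbb E\Big[\partial_{ij}\Psi\cdot\Big(\int_0^1\Gamma_{ij}(t)\,dt-K_{ij}\Big)\Big].
$$

The right side is at most $b\delta$ in absolute value. Integrating in $u$ and optimizing $b$ yields

$$
\big|\mathbb E\max_i(\mu_i+f_i)-\mathbb E\max_i(\mu_i+X_i)\big|\le2\sqrt{\delta\log|\mathcal T|}.\tag{10}
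$$

Finally, $\log|\mathcal T|=O(\Lambda)$, and Lemma A.1 gives $\mu_i$ to within $O(1)$. ∎

The same calculation proves (10) for two Gaussian vectors whose covariances differ entrywise by at most $\delta$, as in [17].

### C. Proof of Proposition 4.1

By the Gaussian case of (10), we may take the covariance to be exactly $\xi(q(S,T))$. Put $x=L/N$. Convexity gives

$$
\frac{\xi(x)}x(x-q)\le\xi(x)-\xi(q)\le\xi'(x)(x-q).
$$

The Sudakov–Fernique inequality therefore places $\mathcal G$ between $\sqrt{\xi(x)/x}\,\mathcal G_0$ and $\sqrt{\xi'(x)}\,\mathcal G_0$. Here $\sqrt N\mathcal G_0$ is the expected sum of the $L$ largest of $M$ independent standard normal variables.

**Part 1.** Choosing the largest variable in each of $L$ groups gives $\sqrt N\mathcal G_0\ge La_{\lfloor M/L\rfloor}$. This proves the lower bound. The upper bound follows from

$$
\mathcal G\le\sqrt{2\xi(x)\log\tbinom ML},\qquad\log\tbinom ML\le L\log(eM/L).
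$$

**Part 2.** The bounds follow from $\mathcal G_0/\sqrt N\to\beta\phi(z)$. For convergence we use the argument of Guerra and Toninelli [23].

First let $M/N$ and $L/N$ be fixed rationals near $\beta$ and $\ell$, and let $N$ run over multiples of their common denominator. Split the antennas into two blocks corresponding to $N=N_1+N_2$, and keep only sets of proportional size in each block. If two such sets have normalized overlaps $q_1,q_2$ in the blocks, then

$$
N\xi(q)\le N_1\xi(q_1)+N_2\xi(q_2),
$$

with equality for identical sets. By Slepian's inequality, $\sqrt N\mathcal G$ is superadditive. It is also $O(N)$, so $\mathcal G/\sqrt N$ converges by Fekete's lemma.

Now change each of $N,M,L$ by at most $\epsilon N$. Each family of sets can be mapped into the other by changing $O(\epsilon N)$ elements per set. Covariances then change by $O(\epsilon)$, so by (10) the value $\mathcal G/\sqrt N$ changes by $O(\sqrt\epsilon)$. Rational approximation gives convergence along every sequence satisfying (1).

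**Part 3.** Identify $S$ with $\omega=2\cdot\mathbf 1_S-1\in\{\pm1\}^M$. In the limiting proportions, two sets of size $L$ satisfy $q=q_0+\beta u/4$, where $u=\omega\cdot\omega'/M$. On these sets, $\sqrt NX$ therefore has the same increments as

$$
Y(\omega)+\tfrac12\sqrt{\xi'(q_0)}\sum_mg_m\omega_m .\tag{11}
$$

Here $Y$ is centered Gaussian with covariance $M\zeta(u)$, and the $g_m$ are independent standard normal variables. The function $\zeta$ is convex on $[-1,1]$. Its power series starts at degree two, has nonnegative coefficients, and has radius of convergence greater than one.

For such $\zeta$, and for an independent i.i.d. Gaussian field $(y_m)$, the zero-temperature Parisi formula [24]–[26] states, in the form given in [27], that

$$
\lim_{M\to\infty}\frac1M\mathbb E\max_\omega\Big[Y(\omega)+\sum_my_m\omega_m\Big]=\inf_\nu\Big\{\mathbb E\Phi_\nu(0,y_1)-\frac12\int_0^1u\zeta''(u)\nu(u)\,du\Big\}.
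$$

Keep $\zeta$ and $q_0$ fixed. Let $\mathcal E(a)$ be the limit of $1/M$ times the expected maximum of (11) over vectors $\omega$ with average $a$. The arguments of part 2 show that this limit exists, uniformly in $a$, and is continuous. Applying the block argument with different averages in the two blocks shows that $\mathcal E$ is concave.

Take $y_m=\mu+\frac12\sqrt{\xi'(q_0)}\,g_m$. By Gaussian concentration, the left side of the Parisi formula equals $\max_a[\mathcal E(a)+\mu a]$. Legendre inversion at $a=2\ell/\beta-1$ gives (5). ∎

### D. Proof of Theorem 4.1

For selection, apply Lemma 4.1 with $D=1$ to the sets of size $L$, and then apply Proposition 4.1. Note that $\mathcal G$ has order $\sqrt\Lambda$. We turn to switching.

**Upper bound.** Every feasible rule satisfies

$$
\mathbb Er(S)\le\lambda L+\mathbb E\max_SF(S).
$$

By the arithmetic-geometric mean inequality, $F(S)\le N[\log(1+sx)-\lambda x]$ with $x=e(S)/N$. Hence $F\le CN$ always. We may also fix $\kappa>\ell$ so that $F(S)<0$ whenever $e(S)\ge\kappa N/2$.

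Outside an event of probability at most $Me^{-N/C}$, every antenna has $\|h_m\|^2\ge1/2$. Since $F(\emptyset)=0$, restricting the maximum to $|S|\le\kappa N$ changes its expectation by $o(1)$.

Apply Lemma 4.1 to this family. We have $\lambda=c'(L/N)$, and $c$ is strongly concave on $[0,\kappa]$. Thus

$$
Nc(j/N)-\lambda j\le Nc(L/N)-\lambda L-\frac{(j-L)^2}{CN}.
$$

For each size $j$, the maximum of $X$ has mean $\mathcal G_j=O(\sqrt\Lambda)$ and sub-Gaussian scale $O(1)$. Consequently,

$$
R_{\rm AS}\le Nc(L/N)+\max_j\Big[\mathcal G_j-\frac{(j-L)^2}{CN}\Big]+O(\sqrt{\log N})+o(\sqrt\Lambda).
$$

Since $\sqrt\Lambda=o(N)$, the maximizing $j$ is $L+o(N)$. Proposition 4.1 gives $\mathcal G_j\sim\mathcal G$ for this $j$.

**Lower bound.** Let $L_\pm=L\pm\lceil C\sqrt\Lambda\rceil$, and let $S_\pm$ maximize $F$ over sets of size $L_\pm$. For large $C$, (9) gives $\mathbb Ee(S_-)\le L\le\mathbb Ee(S_+)$. Lemma 4.1 and Proposition 4.1 give

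$$
\mathbb EF(S_\pm)=Nc(L/N)-\lambda L+\mathcal G+O(\Lambda/N)+o(\sqrt\Lambda),
$$

and $\Lambda/N=o(\sqrt\Lambda)$. Time share between the two rules so that $\mathbb Ee=L$. The resulting rate is $\mathbb EF+\lambda L$, which matches the upper bound. ∎

### E. Proof of Theorem 4.2

Jensen's inequality gives $R_{\rm PS}\le R_0:=N\log(1+sL/N)$.

For a lower bound, use a fixed set of $j\ge L$ antennas, each with ratio $L/j$, and suppose that $j/N\to\infty$. By the Bartlett decomposition, the mean log-determinant of a complex Wishart matrix is $\sum_{i<N}\psi(j-i)$, where the digamma function satisfies $\psi(x)\ge\log(x-\frac12)$. Hence

$$
\mathbb E\log\det(sW_\alpha)\ge N\log(sL/N)-(1+o(1))\frac{N^2}{2j}.
$$

Minkowski's inequality gives $\det(I+sW)^{1/N}\ge1+\det(sW)^{1/N}$. The function $\log(1+e^x)$ is convex, increasing and $1$-Lipschitz. Therefore

$$
\mathbb Er(\alpha)\ge R_0-(1+o(1))\frac{N^2}{2j}.\tag{12}
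$$

**Part 1.** If $\beta=\infty$, then (12) with $j=M$ gives $R_{\rm PS}/N\to\log(1+s\ell)$.

If $\beta<\infty$, let $\bar\alpha$ have all entries equal to $L/M$. By Lemma A.1, $\mathbb Er(\bar\alpha)/N\to c(\beta;s\ell/\beta)$. Step 2 of that lemma also gives a bounded deterministic $\bar\lambda>0$ such that

$$
\partial_mr(\bar\alpha)=\bar\lambda\|h_m\|^2+O(N^{-1/2})\quad\text{in }L^2 .
$$

Since $r$ is concave in $\alpha$, every feasible rule satisfies

$$
\mathbb Er(\alpha)\le\mathbb Er(\bar\alpha)+\bar\lambda(\mathbb Ee(\alpha)-L)+O(\sqrt N)\le\mathbb Er(\bar\alpha)+O(\sqrt N).
$$

Together with Theorem 4.1, this proves the stated limit.

By (3), the derivative of $b\mapsto c(b;s\ell/b)$ is $\log(1+\gamma)-\gamma/(1+\gamma)>0$, with $\gamma$ evaluated at these parameters. This function is also at most $\log(1+s\ell)$. The limit is therefore positive in both cases.

**Part 2.** The rule in (12) with $j=L$ is a switching rule, which proves the upper bound.

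Suppose now that $M=o(N^2)$, so that $N\to\infty$. Put $y_0=\sqrt{L/N}$, which tends to infinity, and $\lambda_0=s/(1+sy_0^2)$. Let $y_1^2,\dots,y_N^2$ be the eigenvalues of $W_S$, with $y_i\ge0$. With $x_i=\lambda_0(y_i^2-y_0^2)$,

$$
R_0-\lambda_0L-[r(S)-\lambda_0e(S)]=\sum_i[x_i-\log(1+x_i)]\ge\frac{2-o(1)}{y_0^2}\,\Delta(S)^2,
$$

where $\Delta(S)^2=\sum_i\min\{(y_i-y_0)^2,9\}$. The inequality follows from Taylor's formula when $|y_i-y_0|\le3$, and from monotonicity otherwise.

We claim that $\mathbb E\Delta(S)\ge(\frac12-o(1))\sqrt N$ uniformly in $S$. It suffices to consider two kinds of subsequences.

- If $|S|/N$ is bounded, Markov's inequality shows that all but $o(N)$ of the $y_i$ lie below $y_0-3$, with probability tending to one.
- If $|S|/N\to\infty$, the empirical law of $y_i-\sqrt{|S|/N}$ converges to the semicircle law on $[-1,1]$ [28]. This law has variance $1/4$, so $\min\{y^2,9\}$ has mean at least $1/4$ under every translate of it.

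This proves the claim.

By Mirsky's inequality, $\Delta(S)$ is $1$-Lipschitz in $H$. Gaussian concentration over all $2^M$ sets gives

$$
\mathbb E\min_S\Delta(S)\ge(\tfrac12-o(1))\sqrt N-O(\sqrt{M/N})=(\tfrac12-o(1))\sqrt N .
$$

Hence $R_{\rm AS}\le R_0-(1-o(1))N^2/(2L)$. Comparing this with (12) for $j=M$ completes the proof. ∎

### F. Proof of Theorem 5.1

Write $G_i=(\eta_iI+W_{S_i})^{-1}$ and $g_i=\operatorname{tr}G_i/N$. The regularizers satisfy

$$
\eta_i+\frac{i/N}{1+\gamma}=\frac1\gamma\qquad\text{for every }i .
$$

Lemma A.1 holds for all sets simultaneously, so it applies to the random set $S_i$. With $t=1$ it gives, uniformly in $i$,

$$
\mathbb E(g_i-\gamma)^2=O(\Lambda/N^2),\qquad\operatorname{tr}B_i^2/N=\xi'(i/N)+o(1)\ \text{ in }L^2.\tag{13}
$$

Define the potential

$$
V_i=N\log s+\log\det(\eta_iI+W_{S_i})-\lambda e(S_i).
$$

Then $V_0=N\log(s/\gamma)$ and $V_L=F(S_L)$. Let $h$ be the vector chosen at step $i$, and put $d_i=h^HG_ih-g_i$. Adding $h$ and then lowering the regularizer gives

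$$
\begin{aligned}
V_{i+1}-V_i&=\log(1+g_i+d_i)-\frac{g_i}{1+\gamma}-\lambda\|h\|^2+O(1/N)\\
&=\log(1+\gamma)-\frac\gamma{1+\gamma}-\lambda+\Big[h^HB_ih-\frac{\operatorname{tr}B_i}N\Big]+O\big((g_i-\gamma)^2+d_i^2+1/N\big).
\end{aligned}\tag{14}
$$

By (2) and (3), $V_0$ and the constant terms sum to $Nc(L/N)-\lambda L$.

The vectors of group $i+1$ are independent of $G_i$. Bernstein's inequality for the largest of $n$ quadratic forms gives $\mathbb Ed_i^2=O(\log(2n)/N)$. With (13), the errors in (14) have total expectation $O(\Lambda/N)=o(\sqrt\Lambda)$.

Given the past, the bracket in (14) is the maximum of $n$ independent copies of $N^{-1}\sum_jb_j(E_j-1)$. Here the $b_j$ are the eigenvalues of $B_i$, which are bounded, and the $E_j$ are independent unit exponentials. By (13), with probability tending to one, this variable has variance $(\xi'(i/N)+o(1))/N$. After normalization to unit variance, its log-moment generating function is $u^2/2+O(|u|^3/\sqrt N)$ for $|u|\le\sqrt N/C$.

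The expected maximum of the normalized variables is $a_n+o(\sqrt{\log2n})$. For bounded $n$, this follows from the central limit theorem. For $n\to\infty$, the generating function gives the upper bound. The lower bound follows from the Gärtner–Ellis tail estimate $e^{-(1+o(1))y^2/2}$ for $1\ll y\ll\sqrt N$, which applies because $\log n=o(N)$.

On the exceptional event, the conditional mean of the bracket is still $O(\sqrt{\log(2n)/N})$. Summing over $i$ produces a Riemann sum for $\int_0^\ell\sqrt{\xi'}$ and proves (7).

For (P2), run the algorithm with the sizes $L_\pm$ of Appendix D and groups of size $\lfloor M/L_\pm\rfloor$, and time share as there. If $n$ is bounded and $\lfloor M/L_+\rfloor<n$, instead keep all but $O(\sqrt\Lambda)$ groups at size $n$ and make the others singletons. By (14), this changes the value by $o(\sqrt\Lambda)$. ∎

### G. Proof of Theorem 5.2

**Step 1: a tree of channels.** Let $\chi(t)=\mathbb Eq(\mathcal A(H),\mathcal A(H'))$. Expanding each indicator $\mathbf 1_{m\in\mathcal A(H)}$ in Hermite polynomials shows that $\chi$ is continuous and nondecreasing, with $\chi(1)=L/N$.

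Fix integers $k$ and $d$. Choose $0=t_0\le\dots\le t_k=1$ so that the values $q_j=\chi(t_j)$ are equally spaced. Let $v,w$ denote leaves of the $d$-ary tree of depth $k$, and let $v\wedge w$ be the depth of their last common ancestor. Attach an independent copy of $H$ to each node, and set

$$
H^v=\sum_{j=1}^k\sqrt{t_j-t_{j-1}}\;Z^{v_1\dots v_j}.
$$

Then $t_{vw}=t_{v\wedge w}$. By stability, there is a sequence $\epsilon_N\to0$ such that, with probability tending to one, the tuple $(\mathcal A(H^v))_v$ lies in

$$
\mathcal T=\{(S_v):\ |S_v|=L,\ |q(S_v,S_w)-q_{v\wedge w}|\le\epsilon_N\text{ for all }v,w\}.
$$

By (9) and the Cauchy–Schwarz inequality, the exceptional event contributes $o(\sqrt\Lambda)$ to the centered objective. Lemma 4.1 with $D=d^k$ gives

$$
\mathbb EF(\mathcal A(H))\le Nc(L/N)-\lambda L+\mathbb E\max_{\mathcal T}\bar X+o(\sqrt\Lambda),\tag{15}
$$

where $\bar X=D^{-1}\sum_vX_v(S_v)$.

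**Step 2: comparison with a linear process.** Put $b_j=t_j^2\xi'(t_j^2q_j)$. Then $0=b_0\le\dots\le b_k$ and $b_j\le\xi'(q_j)$. Let $(g_{m,v})_v$ be independent centered Gaussian vectors with covariance $b_{v\wedge w}$, and define

$$
Y=\frac1{D\sqrt N}\sum_v\sum_{m\in S_v}g_{m,v}.
$$

For tuples $\mathbf S,\mathbf T\in\mathcal T$, convexity of $\xi$ gives

$$
\begin{aligned}
\mathbb E(\bar X(\mathbf S)-\bar X(\mathbf T))^2
&=\frac2{D^2}\sum_{v,w}\big[\xi(t_{vw}^2q_{v\wedge w})-\xi(t_{vw}^2q(S_v,T_w))\big]+o(1)\\
&\le\frac2{D^2}\sum_{v,w}b_{v\wedge w}\big[q_{v\wedge w}-q(S_v,T_w)\big]+o(1)\\
&=\mathbb E(Y(\mathbf S)-Y(\mathbf T))^2+o(1).
\end{aligned}
$$

Absorb the error by adding independent normal variables of variance $o(1)$ to $Y$. The Sudakov–Fernique inequality then gives

$$
\mathbb E\max_{\mathcal T}\bar X\le\mathbb E\max_{\mathcal T}Y+o(\sqrt\Lambda).
$$

Write $(g_{m,v})_v$ as a linear image of a standard normal vector $z_m\in\mathbb R^D$. By the Cauchy–Schwarz inequality, antenna $m$ contributes at most $\varrho_m\|z_m\|/\sqrt N$ to $Y$, where

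$$
\varrho_m^2=\frac1{D^2}\sum_{v,w}b_{v\wedge w}\mathbf 1_{m\in S_v\cap S_w}\le C.
$$

Since $D$ is fixed, there is $u\sim\sqrt{2\log(M/L)}$ with $\mathbb E(\|z_m\|-u)_+\le L/M$. Therefore

$$
\mathbb E\max_{\mathcal T}Y\le u\sqrt N\,\max_{\mathcal T}\frac1N\sum_m\varrho_m+O(\sqrt N).\tag{16}
$$

**Step 3: a counting bound.** Fix a tuple in $\mathcal T$. For an antenna $m$ used by some leaf, let $p_m$ be the fraction of leaves using it. Let $\pi_{m,j}$ be the probability that two independent uniform leaves using $m$ satisfy $v\wedge w\ge j$. Put

$$
x_{m,j}=p_md^j\pi_{m,j}.
$$

Pick a uniform leaf using $m$, and consider the subtree below its depth-$j$ ancestor. Then $x_{m,j}$ is the expected fraction of that subtree's leaves that use $m$. Thus $x_{m,j}\le1$ and $x_{m,k}=1$.

Averaging $q(S_v,S_w)$ over pairs with $v\wedge w\ge j$ gives

$$
\frac1N\sum_mp_mx_{m,j}\ge q_j-\epsilon_N .\tag{17}
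$$

Let $J=J(m)$ be the first $j$ with $x_{m,j}\ge d^{-1/2}$. If $J<k$, then

$$
\pi_{m,J+1}\le\frac1{p_md^{J+1}}=\frac{\pi_{m,J}}{d\,x_{m,J}}\le d^{-1/2}.
$$

In every case, therefore, $\varrho_m\le p_m(\sqrt{b_{J(m)}}+Cd^{-1/4})$.

Put $\mu_j=N^{-1}\sum_{J(m)\le j}p_m$. Then $\mu_k=q_k=L/N$, and (17) gives $\mu_j\ge q_j-\epsilon_N-Cd^{-1/2}$. Since $\sqrt{b_j}$ is nondecreasing and $b_0=0$, summation by parts yields

$$
\frac1N\sum_m\varrho_m\le\sum_{j=1}^k\sqrt{b_j}\,(q_j-q_{j-1})+Cd^{-1/4}+o(1)
\le\int_0^\ell\sqrt{\xi'}+\frac Ck+Cd^{-1/4}+o(1).
$$

Here $C$ does not depend on $k$ or $d$. Insert this into (15) and (16), let $N\to\infty$, and then let $k,d\to\infty$. This proves the upper bound.

**Step 4: attainment by a stable rule.** Modify Table I by recomputing $B_i$ only at $k$ evenly spaced steps. The matrix in use differs from $B_i$ by a bounded matrix of rank $O(N/k)$ plus a matrix of norm $O(1/k)$. The squared Frobenius norm of the difference is thus $O(N/k)$. By Bernstein's inequality and (14), the modification costs $O(\sqrt{\Lambda/k})+o(\sqrt\Lambda)$.

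Fix $n$ and $k$, and run this rule on $H$ and on $H'$. Suppose that a batch starts at step $i$ and that the two current sets have overlap $q$. By Lemma A.1, the two scoring matrices satisfy

$$
\operatorname{tr}(B_iB_i')/N=\xi'(t^2q)+o(1)\quad\text{in probability}.
$$

Given the past, the groups in the batch are i.i.d. By the central limit theorem for quadratic forms, the two scores of an antenna are asymptotically jointly normal, with correlation $t^2\xi'(t^2q)/\xi'(i/N)$. Hence the probability that the two runs agree on a group is, up to $o(1)$, a continuous function of $(t,q)$.

The law of large numbers and induction over the batches show that the final overlap converges in probability to a constant, along every convergent sequence of values of $t$. Since $[0,1]$ is compact, the rule is stable. A diagonal choice of $n,k\to\infty$ preserves stability and, by Theorem 5.1, attains the bound. ∎
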